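\documentclass{amsart}
\usepackage{amssymb}
\usepackage{esint}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The exact modulus of continuity for $W^{2,1}$ solutions]{The exact modulus of continuity for the $L^p$ regularity of $W^{2,1}$ solutions to non-divergence elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{regularity, pathological solutions, adjoint solutions, mean oscillation}
\subjclass{Primary: 35B65}

\begin{abstract}
Solutions in $W^{2,1}$ of non-divergence elliptic equations are known to lie in $W^{2,p}_{loc}$ when the coefficients are Dini continuous or have Dini mean oscillation. We determine all the moduli of continuity $\omega$ for which this holds. With the oscillation of the coefficients measured relative to their size, the necessary and sufficient condition is
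\[
\int_0^1\exp\Big(-(n-1)\int_r^1\frac{\omega(t)}{1+\omega(t)}\frac{dt}{t}\Big)\frac{dr}{r}=+\infty .
\]
Thus the Dini condition is not the threshold: $c/\log(1/t)$ is admissible exactly when $c\le 1/(n-1)$. The result is stable under perturbations whose mean oscillation has a Dini modulus. If only the mean oscillation is controlled, we show that every non-Dini modulus admits a counterexample.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain and let $A$ be a real symmetric matrix, continuous in $\overline\Omega$, with $\lambda I\le A\le\lambda^{-1}I$ for some $\lambda>0$. We study the operator
\[
\Lc u=A:D^2u=\sum_{i,j=1}^n a_{ij}(x)\partial_{ij}u .
\]
A solution of $\Lc u=f\in L^p$, $1<p<\infty$, which lies in $W^{2,q}_{loc}$ for some $q>1$ also lies in $W^{2,p}_{loc}$ \cite[Lemma 9.16]{GT}. Our aim is to find exactly how much continuity is needed to allow $q=1$. Below, $|T|$ is the operator norm of a matrix $T$, and $g_B=\fint_Bg$.

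\begin{definition}
A \emph{modulus} is a continuous non-decreasing function $\omega$ on $[0,\infty)$, vanishing only at $0$, such that $\omega(t)/t$ is non-increasing. It is a \emph{Dini modulus} if $\int_0^1\omega(t)\,dt/t<\infty$. A function $g$ has \emph{mean oscillation at most $\omega$} if $\fint_B|g-g_B|\le\omega(r)$ for every ball $B$ of radius $r$ in its domain.
\end{definition}

\begin{definition}
$\Lc$ is \emph{regular} if, for all $1<p<\infty$, every $u\in W^{2,1}_{loc}(\Omega)$ with $\Lc u\in L^p_{loc}(\Omega)$ belongs to $W^{2,p}_{loc}(\Omega)$.
\end{definition}

The corresponding question in divergence form goes back to Serrin. Brezis \cite{Brezis} answered it for Dini continuous coefficients, and Jin, Maz'ya and Van Schaftingen \cite{JMV} showed that continuity alone is not enough. In non-divergence form the following is known. The first case is due to Escauriaza and Montaner \cite[Theorem 2]{EM}, and the second to Dong and Kim \cite[Corollary 4.2]{DK}.

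\begin{theorem}\label{T:known}
Let $\rho$ be a Dini modulus. Then $\Lc$ is regular if $|A(x)-A(y)|\le\rho(|x-y|)$ or, more generally, if $A$ has mean oscillation at most $\rho$.
\end{theorem}

In \cite{DK} the bound for the mean oscillation need not be monotone; here we only consider moduli. An operator which is not regular, with coefficients of modulus $C/\log(1/t)$, is given in \cite[Theorem 3]{EM} as evidence that the Dini condition is optimal. It turns out that the threshold lies well beyond the Dini class. To locate it, we measure continuity by
\begin{equation}\label{relative}
A(z)-A(y)\le\omega(|z-y|)\,A(y),\quad y,z\in\Omega,
\end{equation}
in the sense of quadratic forms. This holds if $|A(z)-A(y)|\le\lambda\,\omega(|z-y|)$. Set
\[
E(r)=\exp\Big((n-1)\int_r^1\frac{\omega(t)}{1+\omega(t)}\,\frac{dt}t\Big)
\]
and consider the condition
\begin{equation}\label{criterion}
\int_0^1\frac{dr}{rE(r)}=+\infty .
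\end{equation}
For comparison, $\omega$ is a Dini modulus if and only if $E$ is bounded. Our main result covers \eqref{relative}, which is its case $Q=0$, and contains Theorem \ref{T:known}.

\begin{theorem}\label{T:main}
Let $\omega$ be a modulus satisfying \eqref{criterion} and let $\rho$ be a Dini modulus. Assume that $A=P+Q$, where $P$ and $Q$ are continuous and symmetric,
\begin{equation}\label{hyp}
P(z)-P(y)\le\omega(|z-y|)\,A(y),\quad y,z\in\Omega,
\end{equation}
and $Q$ has mean oscillation at most $\rho$. Then $\Lc$ is regular. If $u\in W^{2,1}(\Omega)$, $\Lc u=f\in L^p(\Omega)$, $1<p<\infty$, and $K\subset\Omega$ is compact, then
\begin{equation}\label{estimate}
\|u\|_{W^{2,p}(K)}\le C\left[\|u\|_{W^{2,1}(\Omega)}+\|f\|_{L^p(\Omega)}\right],
\end{equation}
with $C$ depending only on $n,p,\lambda,K,\Omega$ and the modulus of continuity of $A$.
\end{theorem}

Condition \eqref{criterion} cannot be weakened.

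\begin{theorem}\label{T:radial}
Let $\omega$ be a modulus for which \eqref{criterion} fails. There are $A\ge I$ with $|A(z)-A(y)|\le\omega(|z-y|)$ in $\overline B_1$, and a solution $u\in W^{2,1}(B_1)\cap W^{1,1}_0(B_1)$ of $\Lc u=0$ which belongs to no $W^{2,p}(B_{1/2})$, $p>1$.
\end{theorem}

Neither can the Dini condition on $\rho$.

\begin{theorem}\label{T:mean}
Let $\rho$ be a modulus which is not Dini. There are a continuous $A$ on $\R^n$, with $I\le A\le3I$ and mean oscillation at most $\rho$, and a solution $u\in W^{2,1}(B_1)\cap C^1(\overline B_1)$ of $\Lc u=0$ with $u=0$ on $\partial B_1$ and $u(0)>0$. It belongs to no $W^{2,p}(B_{1/2})$, $p>1$.
\end{theorem}

\begin{corollary}
Let $\omega$ be any modulus.
\begin{enumerate}
\item All operators satisfying \eqref{relative} are regular if and only if \eqref{criterion} holds.
\item All operators whose coefficients have mean oscillation at most $\omega$ are regular if and only if $\omega$ is a Dini modulus.
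\end{enumerate}
\end{corollary}

For example, the moduli which near $t=0$ are equal to
\[
\frac{c}{(n-1)\log\frac1t}\qquad\text{or}\qquad\frac1{(n-1)\log\frac1t}\Big(1+\frac c{\log\log\frac1t}\Big)
\]
satisfy \eqref{criterion} exactly when $c\le1$. In particular, $\Lc$ is regular whenever the modulus of continuity of $A$ is $o(1/\log(1/t))$.

The proofs in \cite{EM,DK} rest on the boundedness of adjoint solutions, which is lost outside the Dini class. We work instead with one possibly unbounded adjoint solution $W$. Its basic properties are well known \cite{Bauman,FS,E94}. We write $W(F)=\int_FW$.

\begin{lemma}\label{L:weight}
Let $\Omega=B_4$. There is a function $W$, positive a.e. and in $L^p(B_4)$ for all $p<\infty$, such that
\begin{equation}\label{adjoint}
\int W\Lc v\,dx=0
\end{equation}
for all $v\in W^{2,q}$, $q>1$, with compact support in $B_3$. Uniformly over all sufficiently small balls $B\subset B_{5/2}$:
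\begin{enumerate}
\item[(a)] $W(2B)\le CW(B)$;
\item[(b)] $(\fint_BW^{2n})^{1/2n}\le C\fint_BW$;
\item[(c)] for each $\alpha>0$ there is $\beta>0$ such that $W(F)\ge\beta W(B)$ whenever $F\subset B$ and $|F|\ge\alpha|B|$.
\end{enumerate}
\end{lemma}

The averages of $W$ at scale $r$ will be shown to be $O(E(r))$. Exponential factors of this kind appear in the asymptotics of Maz'ya and McOwen \cite{MM} at a point of square-Dini continuity. When $Q=0$, mollifying a solution at scale $r$ produces an error $O(\omega(r))$ in $L^1$, so this bound gives regularity if $\omega E\to0$. To reach \eqref{criterion} we need two more facts: $W$ can grow at nearly the maximal rate only around well separated points, and an integrable gradient can concentrate at such points only by a summable amount.

To state them, put
\[
M=2^{12},\qquad r_k=M^{-k},\qquad\omega_k=\omega(40r_k),\qquad\rho_k=\rho(40r_k).
\]
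We call a measurable set \emph{$k$-thin} if no two of its points are at a distance in $[r_{k+1},4r_k]$. Given $\gamma>0$, an index $k_0$ with $\omega_{k_0}\le1$, and $k$-thin sets $G_k$ for $k\ge k_0$, define
\begin{equation}\label{wk}
d_k=\sum_{j=k_0}^{k-1}\omega_j\one_{\R^n\setminus G_j},\qquad w_k(y)=\inf_{x\in B_{4r_k}(y)}e^{-\gamma d_k(x)}\le1 .
\end{equation}

\begin{lemma}\label{L:growth}
There is $\e=\e(n)>0$ with the following property. Suppose that, in $\Omega=B_4$, $A=P+Q$ satisfies \eqref{hyp} for some modulus $\omega$, the mean oscillation of $Q$ is at most a Dini modulus $\rho$, and
\begin{equation}\label{small}
|P-I|\le\e,\qquad|Q|\le\e .
\end{equation}
Then there are $C$, $\gamma$, $k_0$ and $k$-thin sets $G_k$ such that
\[
\fint_{B_{r_k}(y)}W\le CE(r_k)\,w_k(y),\quad\text{for }y\in B_{3/2},\ k\ge k_0 .
\]
\end{lemma}

Let $\kappa_k=\one_{B_{r_k}}/|B_{r_k}|$ and let $\phi_k$ be the infinite convolution $\kappa_k*\kappa_{k+1}*\cdots$. Its Fourier transform decays faster than any power. Thus $\phi_k$ is a probability density in $C_0^\infty(B_{2r_k})$, $\phi_k=r_k^{-n}\phi_0(\cdot/r_k)$ and $\phi_k=\kappa_k*\phi_{k+1}$.

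\begin{lemma}\label{L:sum}
Let $w_k$ be as in \eqref{wk}, $f\in W^{1,1}(\R^n)$ and $0\le b\in L^1(\R^n)$. Then
\[
\sum_{k\ge k_0}\int w_k\min\big\{|\phi_{k+1}*\nabla f|,\ \omega_k\,\phi_{k+1}*b\big\}\,dy\le C(n,\gamma)\left[\|\nabla f\|_{L^1}+\|b\|_{L^1}\right].
\]
\end{lemma}

The exact rate in Lemma \ref{L:growth} comes from testing \eqref{adjoint} with functions of a norm adapted to the coefficients at each scale. This norm solves a Monge--Amp\`ere equation of the kind that occurs in the $L_p$ dual Minkowski problem \cite{LYZ}, and the inequalities of Busemann and Blaschke--Santal\'o give the sharp constant. Lemma \ref{L:sum} builds on the distinction between convex and flat atoms due to Ayoush, Stolyarov and Wojciechowski \cite{ASW}; see \cite{St1,St2} for Euclidean and Bellman function versions of their method. Theorem \ref{T:radial} uses the radial operators of \cite{E94,EM}. Theorem \ref{T:mean} combines a lamination in the spirit of \cite{CFM,AFS} with Spanne's unbounded functions of prescribed mean oscillation \cite{Spanne}.

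Section \ref{S:counter} contains the two counterexamples. In Section \ref{S:exist} we construct $W$ and the adapted norms. Lemmas \ref{L:growth} and \ref{L:sum} are proved in Sections \ref{S:growth} and \ref{S:sum}, and Theorem \ref{T:main} in Section \ref{S:main}. We use throughout that, in a ball, $\Lc$ and $\Lc-1$ are isomorphisms from $W^{2,p}\cap W^{1,p}_0$ onto $L^p$ for $1<p<\infty$ \cite[Theorem 9.15, Lemma 9.17]{GT}.

\section{Counterexamples}\label{S:counter}

\begin{proof}[Proof of Theorem \ref{T:radial}]
Write $\hat x=x/|x|$ and set
\[
A(x)=I+\alpha(|x|)\,\hat x\otimes\hat x,\qquad\alpha(r)=\omega(r/2).
\]
Let $d=|z-y|$. If $d\ge|z|/2$, then $A(z)-A(y)\le\alpha(|z|)I\le\omega(d)I$. If $d<|z|/2$, we use that $|\hat z\otimes\hat z-\hat y\otimes\hat y|$ is the sine of the angle between $y$ and $z$, which is at most $d/|z|$. Since $\alpha$ is a modulus, also $|\alpha(|z|)-\alpha(|y|)|\le\alpha(|z|)d/|z|$. Hence
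\[
|A(z)-A(y)|\le\frac{2d}{|z|}\,\omega(|z|/2)\le\omega(d).
\]
Exchanging $y$ and $z$, we get $|A(z)-A(y)|\le\omega(d)$ in all cases.

The radial function
\[
u(r)=\int_r^1\frac{t^{1-n}}{E(t/2)}\,dt
\]
satisfies $u''/u'=-(n-1)/((1+\alpha)r)$, which is the equation $\Lc u=0$ for $r>0$. Moreover, $|D^2u|$ is comparable to $|\nabla u|/r=r^{-n}/E(r/2)$. This is integrable in $B_1$ because \eqref{criterion} fails. A point is removable for $W^{1,1}$ when $n\ge2$, so $u\in W^{2,1}(B_1)$. Finally, $E(r)\le C_\delta r^{-\delta}$ for every $\delta>0$, so $D^2u\notin L^p(B_{1/2})$ when $p>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mean}]
Let $\nu_j=e_1$ for odd $j$ and $\nu_j=e_2$ for even $j$, and put $\Lambda_j=I+\frac2j\nu_j\otimes\nu_j$. Then
\begin{equation}\label{Lambda}
\Lambda_j\nu_j\cdot\nu_j=\frac{j+2}j,\qquad\Lambda_{j+1}\nu_j\cdot\nu_j=1 .
\end{equation}
Fix a small $\tau>0$. We construct decreasing open sets $U_j$, continuous matrices $A_j$ equal to $\Lambda_j$ in $U_j$, and functions $v_j\in C_0^\infty(B_{1/4})$ and $f_j\in C_0^\infty(U_j)$. They will be such that $A_{j+1}-A_j$ has mean oscillation at most $2^{-j}\rho$ and, with $R_j=A_j:D^2v_j-f_j$,
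\begin{equation}\label{induction}
\begin{gathered}
\|v_{j+1}-v_j\|_{C^1}+\|R_{j+1}-R_j\|_{L^{2n}}\le2^{-j}\tau,\\
\|f_{j+1}\|_{L^1}\le\tfrac j{j+2}\|f_j\|_{L^1}+2^{-j},\qquad\|D^2(v_{j+1}-v_j)\|_{L^1}\le2\|f_j\|_{L^1}+2^{-j}.
\end{gathered}
\end{equation}
We start from $U_1=B_{1/4}$, $A_1\equiv\Lambda_1$, any $v_1$ with $v_1(0)=1$, and $f_1=\Lambda_1:D^2v_1$, so that $R_1=0$.

Suppose that stage $j$ is complete. Write $\nu=\nu_j$ and choose $\chi\in C_0^\infty(U_j)$, $0\le\chi\le1$, equal to $1$ in an open set $U'$ containing the support of $f_j$. For small parameters $\ell,\eta>0$ define
\[
d(x)=\dist(x\cdot\nu,\ell\mathbb Z),\qquad\Xi(s)=\int_{\min\{s,\ell^2\}}^{\ell^2}\frac{\rho(t)}t\,dt,\qquad\beta=\chi\min\{1,\eta\,\Xi(d)\}.
\]
Since $\rho$ is not Dini, $\eta\,\Xi(\delta)=1$ for some $\delta\in(0,\ell^2)$. Thus $\beta$ is continuous and equals $1$ in $U_{j+1}=U'\cap\{d<\delta\}$. Put
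\[
A_{j+1}=A_j+\beta\,(\Lambda_{j+1}-\Lambda_j).
\]
The constants $C_j$ below do not depend on $\ell$ or $\eta$. Given a ball $B$ of radius $r$, let $\beta_r$ be defined as $\beta$, with $\max\{d,r\}$ in place of $d$. As $\Xi(r)\le\rho(r)/r$, the function $\beta_r$ has Lipschitz constant at most $C_j\eta\rho(r)/r$. With $s=\min\{r,\ell\}$,
\[
\fint_B|\beta-\beta_r|\le\frac{C\eta}s\int_0^s(\Xi(t)-\Xi(s))\,dt\le\frac{C\eta}s\int_0^s\rho(t)\,dt\le C\eta\rho(r).
\]
So $A_{j+1}-A_j$ has mean oscillation at most $2^{-j}\rho$ if $\eta$ is small.

Take a smooth $\ell$-periodic $\mu\ge0$ on $\R$, with mean $1$ and with support in $\{\dist(\cdot,\ell\mathbb Z)<\delta\}$. Let $\Theta$ be the periodic solution of $\Theta''=\mu-1$ with mean zero; then $|\Theta|+|\Theta'|\le4\ell$. Set
\[
g=\tfrac j{j+2}f_j,\qquad v_{j+1}=v_j+g\,\Theta(x\cdot\nu),\qquad f_{j+1}=g\,\mu(x\cdot\nu).
\]
Then $f_{j+1}\in C_0^\infty(U_{j+1})$, and an integration by parts gives $\|f_{j+1}\|_{L^1}\le\|g\|_{L^1}+C_j\ell$. Also
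\[
D^2v_{j+1}=V+f_{j+1}\,\nu\otimes\nu,\qquad\text{where }|V-D^2v_j+g\,\nu\otimes\nu|\le C_j\ell .
\]
By \eqref{Lambda}, $R_{j+1}=A_{j+1}:V$ and $|A_j:V-R_j|\le C_j\ell$. Therefore $|R_{j+1}-R_j|\le C_j(\ell+\beta)\one_{B_{1/4}}$. The support of $\beta$ has measure at most $C\ell$, so \eqref{induction} holds if $\ell$ is small.

For $i\ge j$, the matrix $A_i$ equals $A_j$ outside $U_j$, and in $U_j$ it takes values in the convex hull of $\{\Lambda_l:l\ge j\}$. Hence $A_j$ converges uniformly to a continuous $A$ with $I\le A\le3I$ and mean oscillation at most $\rho$. By \eqref{induction}, $j(j+1)\|f_j\|_{L^1}$ is bounded. Consequently $v_j$ converges in $W^{2,1}\cap C^1$ to a function $v$ supported in $\overline B_{1/4}$, with $v(0)\ge1-\tau$ and $\|\Lc v\|_{L^{2n}}\le\tau$.

Let $z\in W^{2,2n}(B_1)\cap W_0^{1,2n}(B_1)$ solve $\Lc z=\Lc v$. Aleksandrov's estimate \cite[Theorem 9.1]{GT} gives $|z|\le C(n)\tau$. For small $\tau$, the function $u=v-z$ is then a solution with $u(0)>0$ and zero boundary values. If it were in $W^{2,p}(B_{1/2})$ with $1<p\le2n$, it would be in $W^{2,p}(B_1)\cap W^{1,p}_0(B_1)$, and uniqueness would force $u=0$.
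\end{proof}

\section{Existence of the adjoint solution and of adapted norms}\label{S:exist}

We recall the transposition result \cite[Lemma 2]{EM}. Given a ball $B$, $1<p<\infty$, and a matrix $\Phi$ and a function $\zeta$ in $L^p(B)$, there is a unique $v\in L^p(B)$ with
\begin{equation}\label{transposition}
\int_Bv\,\Lc z=\int_B(\Phi:D^2z+\zeta z)\quad\text{for all }z\in W^{2,p'}(B)\cap W_0^{1,p'}(B).
\end{equation}
It satisfies $\|v\|_{L^p}\le C[\|\Phi\|_{L^p}+\|\zeta\|_{L^p}]$, where $C$ depends on $B,n,p,\lambda$ and the modulus of continuity of $A$.

\begin{proof}[Proof of Lemma \ref{L:weight}]
Let $W$ solve \eqref{transposition} in $B_4$ with $\Phi=0$ and a nonzero $\zeta\le0$ in $C_0^\infty(B_4\setminus\overline B_3)$. By uniqueness $W$ does not depend on $p$, and \eqref{adjoint} holds. If $F\subset B_4$ has positive measure, the solution of $\Lc z=-\one_F$ with zero boundary values is positive by the strong maximum principle. Hence $W(F)=-\int\zeta z>0$, and $W>0$ a.e.

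For $v(y)=(r^2-|y-x|^2)_+^2$ we have $\Lc v\ge-Cr^2$ in $B_r(x)$, and $\Lc v\ge cr^2$ in $B_r(x)\setminus B_{\vartheta r}(x)$ for some $\vartheta=\vartheta(n,\lambda)<1$. By \eqref{adjoint}, $W(B_r(x))\le CW(B_{\vartheta r}(x))$, and iteration gives (a).

Next rescale $B$ to $B_1$, which does not worsen the modulus of continuity of $A$. For $f\in L^{p'}(B_1)$, extended by zero, solve $\Lc z=f$ in $B_2$ with zero boundary values. If $\chi\in C_0^\infty(B_2)$ equals $1$ in $B_1$, then \eqref{adjoint} gives
\[
\int Wf=-\int W\,(2A\nabla\chi\cdot\nabla z+z\Lc\chi).
\]
By Sobolev's inequality, $\|W\|_{L^p(B_1)}\le C\|W\|_{L^q(B_2)}$ when $1\le q<p$ and $\frac1q-\frac1p<\frac1n$. Finitely many such steps and (a) yield (b). Property (c) is the $A_\infty$ property, a standard consequence of (a) and (b) \cite{CF}.
\end{proof}

Let $S$ be the unit sphere and $S_\theta=S\cap\theta^\perp$ for $\theta\in S$. For a positive function $h$ on $S$, put
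\[
\m_\theta(h)=\Big(\fint_{S_\theta}h^{-\frac{n-1}2}\Big)^{-\frac2{n-1}} .
\]
When $n=2$ the average is over two points. We identify a positive definite matrix $T$ with the function $T\xi\cdot\xi$. If $T_\theta$ is the restriction of this form to $\theta^\perp$, the formula for the volume of an ellipsoid gives $\m_\theta(T)=(\det T_\theta)^{1/(n-1)}$.

We need two classical inequalities, see \cite{Busemann,Schneider}. If $\sqrt h$ is a norm, Busemann's intersection inequality for its unit ball reads
\begin{equation}\label{Busemann}
\fint_S\Big(\fint_{S_\theta}h^{-\frac{n-1}2}\Big)^nd\theta\le\Big(\fint_Sh^{-\frac n2}\Big)^{n-1}.
\end{equation}
If a norm $N$ is the support function of the convex body $K$, the Blaschke--Santal\'o inequality reads
\begin{equation}\label{Santalo}
\frac{|K|}{|B_1|}\fint_SN^{-n}\le1 .
\end{equation}

\begin{lemma}\label{L:norm}
Let $\delta\le\delta_0(n)$ and let $h$ be the square of a norm, with $\|h-1\|_{C^{0,1}(S)}\le\delta$. One can assign to $h$ a function $\psi$ with $\|\psi\|_{C^{2,1/2}(S)}\le C\delta$ such that $N(y)=|y|e^{\psi(\theta)}$, $\theta=y/|y|$, satisfies
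\begin{equation}\label{normineq}
N\;T:D^2N\ge(n-1)\,h(\nabla N)\,\frac{\m_\theta(T)}{\m_\theta(h)}
\end{equation}
for all $y\ne0$ and all positive definite $T$. If $\tilde\psi$ is assigned to another such function $\tilde h$, then
\begin{equation}\label{stability}
\|\psi-\tilde\psi\|_{W^{1,(2n)'}(S)}\le C\|h-\tilde h\|_{L^1(S)} .
\end{equation}
Here $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Put $g(\theta)=\fint_{S_\theta}h^{-(n-1)/2}$, so that $\|g-1\|_{C^{0,1}}\le C\delta$, and let
\[
H(\psi)=I+\nabla_S^2\psi+\nabla_S\psi\otimes\nabla_S\psi,
\]
a form on $\theta^\perp$. On $S$ we have $\nabla N=N(\theta+\nabla_S\psi)$, $D^2N\,\theta=0$, and $D^2N=NH(\psi)$ on $\theta^\perp$. We look for $\psi$ and a constant $\mu>0$ with
\begin{equation}\label{MA}
\det H(\psi)=\mu\,g^2\,h(\theta+\nabla_S\psi)^{n-1}.
\end{equation}
Define
\[
F_h(\psi)=\Delta_S\psi-\log\det H(\psi)+2\log g+(n-1)\log h(\theta+\nabla_S\psi).
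\]
For small $\psi$, $\|F_h(\psi)\|_{C^{1/2}}\le C(\delta+\|\psi\|_{C^{2,1/2}}^2)$. Let $\Delta_S^{-1}$ be the inverse of $\Delta_S$ on functions of mean zero, extended by $0$ on constants. By the Schauder estimates, for a suitable $C(n)$ and small $\delta$, the map $\Delta_S^{-1}F_h$ preserves the set of even functions of mean zero with $\|\psi\|_{C^{2,1/2}}\le C\delta$. This set is convex and compact in $C^2(S)$. The map is continuous in that topology, because $F_h$ is continuous from $C^2$ to $C^0$ and the image is precompact. Schauder's theorem gives a fixed point $\psi$, which solves \eqref{MA} with $\log\mu=-\fint_S F_h(\psi)$.

We claim that $\mu\ge1$. Since $H(\psi)>0$, $N$ is the support function of a symmetric convex body $K$, and $\nabla N:S\to\partial K$ is the inverse of the Gauss map. Let $dV=N^n\det H(\psi)\,d\theta$, where $d\theta$ is normalized surface measure. The map $\nabla N/|\nabla N|$ from $S$ to itself has Jacobian $N^n\det H(\psi)/|\nabla N|^n$. Therefore
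\[
V(S)=\frac{|K|}{|B_1|},\qquad\int_Sh(\nabla N)^{-\frac n2}\,dV=\fint_Sh^{-\frac n2}.
\]
By \eqref{MA}, $h(\nabla N)^{1-n}dV=\mu g^2N^{2-n}d\theta$. Two applications of H\"older's inequality give
\begin{align*}
\Big(\fint_Sh^{-\frac n2}\Big)^{\frac{2(n-1)}n}&\le V(S)^{\frac{n-2}n}\int_Sh(\nabla N)^{1-n}\,dV\\
&\le\mu\Big(\fint_Sg^n\Big)^{\frac2n}\Big(V(S)\fint_SN^{-n}\Big)^{\frac{n-2}n}.
\end{align*}
The claim follows from \eqref{Busemann} and \eqref{Santalo}.

By the arithmetic-geometric mean inequality, on $S$ we have
\[
N\;T:D^2N=N^2\,T_\theta:H(\psi)\ge(n-1)N^2\,\m_\theta(T)\,(\det H(\psi))^{\frac1{n-1}}.
\]
Since $\mu\ge1$ and $g^{2/(n-1)}=1/\m_\theta(h)$, this and \eqref{MA} give \eqref{normineq} on $S$. Both sides of \eqref{normineq} are homogeneous of degree zero.

Finally, $\varphi=\psi-\tilde\psi$ equals $\Delta_S^{-1}(F_h(\psi)-F_{\tilde h}(\tilde\psi))$, and
\begin{gather*}
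F_h(\psi)-F_{\tilde h}(\tilde\psi)=X:\nabla_S^2\varphi+Z,\\
\|X\|_{C^{1/2}}\le C\delta,\qquad\|Z\|_{L^1}\le C\delta\|\nabla_S\varphi\|_{L^1}+C\|h-\tilde h\|_{L^1}.
\end{gather*}
Here we used that averaging over $S_\theta$ is bounded on $L^1(S)$, and that the direction of $\theta+\nabla_S\psi$ is a diffeomorphism of $S$ which is $C^1$ close to the identity. Let $\|\cdot\|_*$ be the norm dual to $C^{1/2}(S)$. The operator $\Delta_S^{-1}\operatorname{div}_S^2$ has order zero, so it is bounded on $C^{1/2}$ \cite[Chapter VI, \S5]{Stein}. The operator $\Delta_S^{-1}\operatorname{div}_S$ maps $L^{2n}$ into $W^{1,2n}\subset C^{1/2}$. By duality,
\[
\|\nabla_S^2\varphi\|_*+\|\nabla_S\varphi\|_{L^{(2n)'}}\le C\|\Delta_S\varphi\|_*\le C\delta\|\nabla_S^2\varphi\|_*+C\|Z\|_{L^1}.
\]
For small $\delta$ we absorb the terms containing $\varphi$ on the right. As $\varphi$ has mean zero, \eqref{stability} follows.
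\end{proof}

\section{Proof of Lemma \ref{L:growth}}\label{S:growth}

Fix $k_0\ge2$ so large that $\omega_{k_0}\le\e$ and Lemma \ref{L:weight} applies to balls of radius at most $40r_{k_0}$. The constants in this section do not depend on $k$ or on the point $x\in B_2$.

\subsection*{The thin sets}
For $x\in B_2$ and $k\ge k_0-1$ define
\[
p_k^x(\xi)=\max_{|z-x|\le20r_k}P(z)\xi\cdot\xi,\qquad q_k^x(y,\xi)=p_k^x(\xi)-P(y)\xi\cdot\xi .
\]
Let $0<|y-x|\le20r_k$ and $\theta=(y-x)/|y-x|$. By \eqref{hyp} and \eqref{small}, $q_k^x(y,\cdot)$ is a maximum of quadratic forms of norm at most $2\omega_k$. Hence it is $4\omega_k$-Lipschitz on $S$. Also $0\le q_k^x(y,\xi)\le\omega_kA(y)\xi\cdot\xi$, so that
\[
t_k^x(y)=\fint_{S_\theta}\big[\omega_kA(y)\tau\cdot\tau-q_k^x(y,\tau)\big]\,d\tau
\]
has a non-negative integrand. For $k\ge k_0$ let $R_k(x)=\{y:\frac12r_{k+1}\le|y-x|\le3r_k\}$ and
\begin{align*}
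F_k(x)&=\{y\in R_k(x):q_{k-1}^x(y,\theta)+t_k^x(y)\ge c_0\omega_k\},\\
G_k&=\{x\in B_2:|F_k(x)|<c_1r_k^n\}.
\end{align*}
The sets $G_k$ are measurable. We show that they are $k$-thin if $c_0,c_1>0$ are small, depending only on $n$.

Let $x,x'\in B_2$ be at distance $d\in[r_{k+1},4r_k]$, and let $\theta,\theta'$ be the directions of $y-x$ and $y-x'$. At a point with distance $d/\sqrt2$ from both $x$ and $x'$, these directions are orthogonal. So there is a ball $B\subset R_k(x)\cap R_k(x')$ of radius $cd$ in which $\dist(\theta',S_\theta)\le\frac1{64}$. Let $y\in B$.

If $q_k^x(y,\theta')\ge\omega_k/8$, then $y\in F_k(x')$, because $p_{k-1}^{x'}\ge p_k^x$. Otherwise $q_k^x(y,\tau)\le\omega_k/4$ for all $\tau\in S_\theta$ with $|\tau-\theta'|\le\frac1{32}$. These $\tau$ fill a fixed proportion of $S_\theta$, and the integrand of $t_k^x(y)$ is at least $\omega_k/4$ there. Thus $y\in F_k(x)$. It follows that one of $F_k(x)$, $F_k(x')$ has measure at least $|B|/2\ge c_1r_k^n$, so $x$ and $x'$ are not both in $G_k$.

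\subsection*{A pointwise inequality}
Now fix $x\in B_2$, take it as the origin and drop it from the notation. Let $Q_k$ be the average of $Q$ on $B_{20r_k}$ and put
\[
h_k(\xi)=p_k(\xi)+Q_k\xi\cdot\xi,\qquad\sigma_k(y)=|Q(y)-Q_k|,\qquad\eta_k=\|p_{k-1}-p_k\|_{L^1(S)} .
\]
The functions $p_k$ decrease with $k$ and $\rho$ is a Dini modulus, so
\begin{equation}\label{summable}
\sum_{k\ge k_0}(\eta_k+\rho_k)\le C,\qquad\|h_k-h_{k+1}\|_{L^1(S)}\le\eta_{k+1}+C\rho_k .
\end{equation}
Each $h_k$ is a maximum of quadratic forms within $2\e$ of the identity. Lemma \ref{L:norm} therefore applies with $\delta=C\e$ and gives $\psi_k$ and $N_k$. For $0<|y|\le20r_k$ set
\[
a_k=A\nabla N_k\cdot\nabla N_k,\qquad\delta_k(y)=q_k\Big(y,\frac{\nabla N_k(y)}{|\nabla N_k(y)|}\Big)+t_k(y)\ge0 .
\]

On $S$ we have $|h_k-A(y)-q_k(y,\cdot)|\le\sigma_k(y)$. On functions with values in $[\frac12,2]$, the derivative of $\m_\theta$ in a non-negative direction $v$ is comparable to $\fint_{S_\theta}v$. Hence
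\begin{gather*}
\m_\theta(h_k)\le(1+\omega_k)\,\m_\theta(A(y))-c\,t_k(y)+C\sigma_k(y),\\
h_k(\nabla N_k)\ge a_k+q_k(y,\nabla N_k)-C\sigma_k(y).
\end{gather*}
Inserting these in \eqref{normineq} with $T=A(y)$, we obtain
\begin{equation}\label{pointwise}
N_k\,\Lc N_k\ge\frac{n-1}{1+\omega_k}\,a_k+c\,\delta_k-C\sigma_k\quad\text{in }B_{20r_k}\setminus\{0\}.
\end{equation}

\subsection*{From one scale to the next}
Fix $\varphi\in C_0^\infty(\frac18,16)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[\frac14,8]$. We may assume that $0.9|y|\le N_k(y)\le1.1|y|$. For $r_{k+1}\le r\le r_k$ define
\[
Y_k(r)=r^{-n}\int Wa_k\,\varphi(N_k/r)\,dy .
\]
The integrand is supported in $B_{20r_k}$, and by Lemma \ref{L:weight}(a), $Y_k(r)$ is comparable to $\fint_{B_{r_k}}W$. Test \eqref{adjoint} with $\Phi(N_k)$, where $\Phi(s)=-\int_s^\infty t\varphi(t/r)\,dt$. This function is $C^2$, since it is constant near the origin. We get
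\[
\int W\Big[\Big(\varphi+\frac{N_k}r\varphi'\Big)a_k+\varphi\,N_k\Lc N_k\Big]dy=0,
\]
where $\varphi$ and $\varphi'$ are evaluated at $N_k/r$. With \eqref{pointwise}, this gives
\begin{align*}
-rY_k'(r)&=r^{-n}\int W\varphi\,\big[(n-1)a_k-N_k\Lc N_k\big]\,dy\\
&\le\frac{(n-1)\omega_k}{1+\omega_k}\,Y_k(r)-c\,r^{-n}\int W\varphi\,\delta_k\,dy+Cr^{-n}\int W\varphi\,\sigma_k\,dy .
\end{align*}
The last term is at most $C\rho_kY_k(r)$, by Lemma \ref{L:weight}(b) and the John--Nirenberg inequality. Also $\int_{r_{k+1}}^{r_k}\varphi(N_k(y)/r)\,dr/r\ge c$ for $y\in R_k$. Dividing by $rY_k(r)$ and integrating, we find
\begin{equation}\label{onestep}
\log\frac{Y_k(r_{k+1})}{Y_k(r_k)}\le\frac{(n-1)\omega_k}{1+\omega_k}\log M-cJ_k+C\rho_k,\qquad J_k=\frac{\int_{R_k}W\delta_k}{W(B_{r_k})} .
\end{equation}

The integrands of $Y_k(r_{k+1})$ and $Y_{k+1}(r_{k+1})$ differ by at most
\[
CW(y)\big(|\psi_k-\psi_{k+1}|+|\nabla_S\psi_k-\nabla_S\psi_{k+1}|\big)(\theta).
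\]
So H\"older's inequality, Lemma \ref{L:weight}(b), \eqref{stability} and \eqref{summable} give
\begin{equation}\label{switch}
\log\frac{Y_{k+1}(r_{k+1})}{Y_k(r_{k+1})}\le C(\eta_{k+1}+\rho_k).
\end{equation}

Next we check that
\begin{equation}\label{gain}
J_k\ge c\,\omega_k\one_{\R^n\setminus G_k}(x)-C\eta_k .
\end{equation}
Since $J_k\ge0$, it is enough to treat the case $x\notin G_k$ and $\eta_k\le c_2\omega_k$, for a small $c_2>0$. The direction of $\nabla N_k$ is within $C\e$ of $\theta$. If $\e$ is small compared with $c_0$, the Lipschitz bound for $q_k$ shows that
\[
\delta_k(y)\ge\tfrac12c_0\omega_k-(p_{k-1}-p_k)(\theta),\quad y\in F_k .
\]
By Chebyshev's inequality, $(p_{k-1}-p_k)(\theta)$ exceeds $c_0\omega_k/4$ on a subset of $R_k$ of measure at most $Cc_2r_k^n\le c_1r_k^n/2$. Thus $\delta_k\ge c_0\omega_k/4$ on a subset of $R_k$ of measure at least $c_1r_k^n/2$, and Lemma \ref{L:weight}(c) gives \eqref{gain}.

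Because $40r_j\le r_{j-1}$,
\[
\sum_{j=k_0}^{k-1}\frac{(n-1)\omega_j}{1+\omega_j}\log M\le(n-1)\sum_{j=k_0}^{k-1}\int_{r_{j-1}}^{r_{j-2}}\frac{\omega(t)}{1+\omega(t)}\frac{dt}t\le\log E(r_k).
\]
We add \eqref{onestep} and \eqref{switch} over the scales and use \eqref{gain}, \eqref{summable} and $Y_{k_0}(r_{k_0})\le C$. In the original coordinates the result is that, for some $\gamma>0$,
\[
\fint_{B_{r_k}(x)}W\le CE(r_k)\,e^{-\gamma d_k(x)},\quad x\in B_2,\ k\ge k_0 .
\]
If $y\in B_{3/2}$ and $|x-y|<4r_k$, the averages of $W$ on $B_{r_k}(x)$ and $B_{r_k}(y)$ are comparable. Taking the infimum over such $x$ proves Lemma \ref{L:growth}.\qed

\section{Proof of Lemma \ref{L:sum}}\label{S:sum}

We first show that a gradient with almost constant direction cannot concentrate near a point.

\begin{lemma}\label{L:flat}
Let $B=B_r(x)$, $|z-x|<r/2$ and $f\in C^\infty(\overline B)$. Put $s=\int_B|\nabla f|$ and $e=s-|\int_B\nabla f|$. Then, with $\eta=2^{-10}$,
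\[
\int_{B_{\eta r}(z)}|\nabla f|\le\frac s{32}+Ce .
\]
\end{lemma}

\begin{proof}
We may take $r=1$. Choose a unit vector $\nu$ with $e=\int_B(|\nabla f|-\partial_\nu f)$, and a unit vector $\tau\perp\nu$. From $|\partial_\tau f|^2\le2|\nabla f|(|\nabla f|-\partial_\nu f)$ we get $\int_B|\partial_\tau f|\le\sqrt{2se}$. Let $\chi\in C_0^\infty(B_{2\eta}(z))$, $0\le\chi\le1$, be equal to $1$ in $B_{\eta}(z)$, and set
\[
J(t)=\int\chi(y-t\tau)\,\partial_\nu f(y)\,dy,\quad0\le t\le\tfrac14 .
\]
Two integrations by parts give $J'(t)=-\int\partial_\nu\chi(y-t\tau)\,\partial_\tau f(y)\,dy$, so $|J'|\le C\sqrt{se}$. By Fubini's theorem, $\int_0^{1/4}|J|\le4\eta s$. Hence $J(0)\le s/64+C\sqrt{se}\le s/32+Ce$. The integral in the statement is at most $J(0)+e$.
\end{proof}

We turn to Lemma \ref{L:sum}. In this section we write
\[
a_k=|\phi_k*\nabla f|,\qquad b_k=\phi_k*b,\qquad\Psi_k(s,t)=\min\{s,\sqrt{\omega_kst}\}.
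\]
The function $\Psi_k$ is concave, homogeneous of degree one and non-decreasing in $s,t\ge0$. It satisfies $\Psi_k(s+e,t)\le\Psi_k(s,t)+e$ for $e\ge0$, and $\Psi_{k+1}\le\Psi_k$. Consider the non-negative quantities
\begin{gather*}
e_k=\kappa_k*a_{k+1}-a_k,\qquad\Gamma_k=\Psi_k(a_k+e_k,b_k)-\kappa_k*\Psi_k(a_{k+1},b_{k+1}),\\
T_k=\omega_k\int_{\R^n\setminus G_k}e^{-\gamma d_k}\,b .
\end{gather*}
They obey the telescoping relations
\begin{gather*}
\int e_k=\int a_{k+1}-\int a_k,\qquad T_k\le C\int(e^{-\gamma d_k}-e^{-\gamma d_{k+1}})\,b,\\
\int\Gamma_k\le\int e_k+\int\Psi_k(a_k,b_k)-\int\Psi_{k+1}(a_{k+1},b_{k+1}).
\end{gather*}
Therefore $\sum_k[T_k+\int(e_k+\Gamma_k)]\le C[\|\nabla f\|_{L^1}+\|b\|_{L^1}]$, and it suffices to prove
\begin{equation}\label{goal}
\int w_k\min\{a_{k+1},\omega_kb_{k+1}\}\le CT_k+C\int(e_k+\Gamma_k).
\end{equation}

Let $Z$ be a maximal subset of $G_k$ with mutual distances at least $r_{k+1}$. As $G_k$ is $k$-thin, the balls $B_{2r_k}(z)$, $z\in Z$, are disjoint. Put $U_z=B_{3r_{k+1}}(z)$. A point $y$ outside $\bigcup U_z$ is at distance at least $2r_{k+1}$ from $G_k$, and hence
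\begin{equation}\label{outside}
b_{k+1}(y)=\phi_{k+1}*(b\,\one_{\R^n\setminus G_k})(y).
\end{equation}
By the definition of $w_k$, these points contribute at most $T_k$ to \eqref{goal}.

For $z\in Z$ set
\[
\alpha=\int_{U_z}a_{k+1},\quad\beta=\int_{U_z}b_{k+1},\quad\beta^*=\int_{B_{3r_k/2}(z)\setminus U_z}b_{k+1},\quad m=\min\{\alpha,\omega_k\beta\}.
\]
The contribution of $U_z$ is at most $m\sup_{U_z}w_k$. If $m\le16\,\omega_k\beta^*$, then by \eqref{outside} it is at most
\[
16\,\omega_k\int_{B_{2r_k}(z)\setminus G_k}e^{-\gamma d_k}\,b .
\]
All such $z$ together contribute at most $16T_k$.

Suppose now that $m>16\,\omega_k\beta^*$. Let $x\in B_{r_k/2}(z)$ and $B=B_{r_k}(x)$, so that $U_z\subset B\subset B_{3r_k/2}(z)$. Put $s=\int_Ba_{k+1}$ and $t=\int_Bb_{k+1}$. Lemma \ref{L:flat}, applied to $\phi_{k+1}*f$, gives $\alpha\le s/32+C|B|e_k(x)$. If $\alpha\ge s/16$, it follows that $m\le C|B|e_k(x)$.

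If $\alpha<s/16$, then $\Psi_k(\alpha,\beta)\le\frac14\Psi_k(s,t)$. Since $m\le\min\{s,\omega_kt\}$, we have $\Psi_k(s,t)\ge\sqrt{sm}\ge m$, and so
\[
\Psi_k(s-\alpha,t-\beta)\le\sqrt{\omega_ks\beta^*}\le\tfrac14\sqrt{sm}\le\tfrac14\Psi_k(s,t).
\]
Jensen's inequality on $U_z$ and on $B\setminus U_z$ now yields
\[
|B|\,\Gamma_k(x)\ge\Psi_k(s,t)-\Psi_k(\alpha,\beta)-\Psi_k(s-\alpha,t-\beta)\ge\tfrac12m .
\]

In both cases $m\le C|B|(e_k+\Gamma_k)(x)$. Averaging in $x$ gives $m\le C\int_{B_{r_k/2}(z)}(e_k+\Gamma_k)$. Summing over $z$ proves \eqref{goal}.\qed

\section{Proof of Theorem \ref{T:main}}\label{S:main}

Regularity is a local property. Near $x_0\in\Omega$ we change variables by $x=x_0+sA(x_0)^{1/2}y$, with $s$ small, and move a constant matrix from $Q$ to $P$. The new coefficients satisfy \eqref{small} in $B_4$. They satisfy \eqref{hyp} with the same $\omega$, because congruences preserve the order of quadratic forms, while $\rho$ is at most multiplied by a constant. After subtracting a $W^{2,p}$ solution of the equation, we may assume that
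\[
u\in W^{2,1}(B_4),\qquad\Lc u=0\ \text{ in }B_4 .
\]
By \cite[Lemma 9.16]{GT}, it is enough to show that $u\in W^{2,n'}(B_{1/2})$, where $n'=n/(n-1)$.

Extend $u$ to a function in $W^{2,1}(\R^n)$ and put $b=|D^2u|$ and $u_k=\phi_k*u$. Let $W$, $k_0$ and $w_k$ be given by Lemmas \ref{L:weight} and \ref{L:growth}. The next lemma is immediate when $Q=0$.

\begin{lemma}\label{L:comm}
Let $x\in B_1$, $k\ge k_0$, $B=B_{4r_k}(x)$ and $\bar A=P(x)+Q_B$. For $y\in B_{r_k}(x)$,
\[
|\bar A:D^2u_{k+1}(y)|\le C\omega_k\,\phi_{k+1}*b(y)+C\rho_k\fint_Bb .
\]
\end{lemma}

\begin{proof}
We use the following estimate of Dong and Kim \cite[Theorem 1.10 and its proof]{DK}; see also \cite[Lemma 2.2]{KL}. If the coefficients of an operator in $B_4$ have mean oscillation at most a Dini modulus $\rho$, then every distributional solution $w\in L^2(B_4)$ of the homogeneous adjoint equation satisfies $\|w\|_{L^\infty(B_2)}\le C(n,\lambda,\rho)\|w\|_{L^1(B_4)}$.

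Let $\tilde A=P(x)+Q(\cdot)$. Let $v$ solve \eqref{transposition} in $B$ for the operator with coefficients $\tilde A$, with $p=n$, $\Phi=\bar A-\tilde A$ and $\zeta=0$. Put $w=1+v$. By scaling and the John--Nirenberg inequality,
\begin{equation}\label{wclose}
\Big(\fint_B|v|^n\Big)^{1/n}+\Big(\fint_B|w\tilde A-\bar A|^n\Big)^{1/n}\le C\rho_k .
\end{equation}
For $z\in C_0^\infty(B)$ we have
\[
\int w\tilde A:D^2z=\int\bar A:D^2z=0 .
\]
The quoted estimate, rescaled, shows that $|w|\le C$ in $B_{2r_k}(x)$. So these identities extend to all $z\in W^{2,1}$ with compact support in $B_{2r_k}(x)$.

Take $z=\chi U$, where $\chi=\phi_{k+1}(y-\cdot)$ and $U$ is $u$ minus the affine function for which $U_B=0$ and $(\nabla U)_B=0$. This gives
\[
\bar A:D^2u_{k+1}(y)=\int w\chi\,\tilde A:D^2u+\int(w\tilde A-\bar A):(2\nabla\chi\otimes\nabla U+UD^2\chi).
\]
In the first integral, $|\tilde A:D^2u|=|(P(x)-P):D^2u|\le C\omega_kb$. The second is at most $C\rho_k\fint_Bb$ in absolute value, by \eqref{wclose} and the Sobolev--Poincar\'e inequality with exponent $n'$.
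\end{proof}

Set
\[
m_k=\min\{|D^2u_{k+1}|,\ \omega_k\,\phi_{k+1}*b\},\qquad s_k(x)=\rho_k+|Q(x)-Q_{B_{4r_k}(x)}| .
\]
Since $u_k=\kappa_k*u_{k+1}$,
\[
\Lc u_k(x)=\fint_{B_{r_k}(x)}A(x):D^2u_{k+1}(y)\,dy .
\]
We bound the integrand in two ways: by $C|D^2u_{k+1}(y)|$, and by Lemma \ref{L:comm} together with $|D^2u_{k+1}(y)|\le C\fint_{B_{4r_k}(x)}b$. The result is
\[
|\Lc u_k(x)|\le C\kappa_k*m_k(x)+Cs_k(x)\fint_{B_{4r_k}(x)}b,\quad x\in B_1 .
\]
For $y\in B_{3/2}$, the John--Nirenberg inequality and Lemmas \ref{L:weight} and \ref{L:growth} give
\[
\fint_{B_{4r_k}(y)}Ws_k\le C\rho_k\fint_{B_{r_k}(y)}W\le C\rho_kE(r_k).
\]
Hence, by Fubini's theorem and Lemma \ref{L:growth},
\[
\frac1{E(r_k)}\int_{B_1}W|\Lc u_k|\le C\int w_km_k+C\rho_k\|b\|_{L^1}.
\]
The right-hand side is summable in $k$, by Lemma \ref{L:sum} applied to each $f=\partial_iu$ and by the Dini condition on $\rho$. On the other hand, \eqref{criterion} implies $\sum_k1/E(r_k)=\infty$. Therefore
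\begin{equation}\label{liminf}
\liminf_{k\to\infty}\int_{B_1}W|\Lc u_k|=0 .
\end{equation}

To conclude we use a form of Kato's inequality:
\begin{equation}\label{Kato}
\int_{B_1}W|v|\le\int_{B_1}W|v-\Lc v|,\quad v\in W^{2,n'}(B_1)\cap W_0^{1,n'}(B_1).
\end{equation}
As $W\in L^n$, it suffices to check it for $v\in C^2(\overline B_1)$ vanishing on $\partial B_1$. Let $F$ be smooth, convex and zero near $0$, with $|F'|\le1$. Then $F(v)$ has compact support in $B_1$, and \eqref{adjoint} gives $0=\int W\Lc(F(v))\ge\int WF'(v)\Lc v$. Thus $\int WF'(v)v\le\int W|v-\Lc v|$. Letting $F'$ tend to the sign function proves \eqref{Kato}.

Let $\chi\in C_0^\infty(B_1)$ be equal to $1$ in $B_{1/2}$. Put
\[
g=\chi u-2A\nabla\chi\cdot\nabla u-u\Lc\chi,
\]
and define $g_k$ in the same way from $u_k$. By Sobolev's inequality, $g_k\to g$ in $L^{n'}(B_1)$. Let $z\in W^{2,n'}(B_1)\cap W_0^{1,n'}(B_1)$ solve $z-\Lc z=g$. Applying \eqref{Kato} to $\chi u_k-z$, we get
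\[
\int_{B_1}W|\chi u_k-z|\le\int_{B_1}W|g_k-g|+\int_{B_1}W|\chi\,\Lc u_k| .
\]
By \eqref{liminf}, $\int_{B_1}W|\chi u-z|=0$. Since $W>0$ a.e., $\chi u=z$, and $u\in W^{2,n'}(B_{1/2})$. Hence $\Lc$ is regular.

Once $u$ is known to be in $W^{2,p}_{loc}(\Omega)$, \eqref{estimate} follows from finitely many applications of the interior estimate \cite[Theorem 9.11]{GT} and Sobolev's inequality.\qed

\end{document}
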